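\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Ho}{\mathring H}
\newcommand{\Ht}{\widetilde H}
\DeclareMathOperator{\dive}{div}
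\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Water waves with contact angle hysteresis]{Water waves problem with surface tension and contact angle hysteresis: the local well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-dimensional capillary-gravity water waves in a rectangular tank, with contact points that stick to the walls until the contact angle leaves a hysteresis interval. We prove local well-posedness for contact angles less than $2\pi/3$, with no smallness assumption and no restriction on the stick-slip transitions. The main step is a trace estimate for the contact angle which holds whatever the contact law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns an ideal, incompressible and irrotational fluid in a two-dimensional tank with vertical walls. With $I=(0,1)$, the fluid fills
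\[
\Omega_t=\{(x,y):\ x\in I,\ 0<y<h(t,x)\}.
\]
The free surface $\Gamma_t$ meets the fixed boundary $\Gamma_b$ at the contact points $p_l,p_r$, which lie above $x_l=0$ and $x_r=1$. The contact angles $\om_l,\om_r$ are measured inside the fluid. The velocity $v$ and the pressure $P$ solve
\[
\mbox{(WW)}\qquad\left\{
\begin{array}{l}
\pa_tv+v\cdot\na v=-\na P-g\,e_y,\quad \dive v=\curl v=0\quad\hbox{in }\Omega_t,\\
P=\sigma\kappa,\quad h_t=v\cdot(-h_x,1)\quad\hbox{on }\Gamma_t,\\
v\cdot\nu=0\quad\hbox{on }\Gamma_b,\\
v_i=F_i(\om_i)\quad\hbox{at }p_i\quad(i=l,r).
\end{array}\right.
\]
Here $\sigma>0$ is the surface tension, $\kappa$ is the curvature, $g$ is gravity, $\nu$ is the outer normal, and $v_i=h_t(t,x_i)$ is the upward speed of $p_i$.

The last line is the contact law. On a real wall, a contact point stays at rest while its angle lies between a receding value $\om_-$ and an advancing value $\om_+$. This is \emph{contact angle hysteresis} \cite{Du}. The basic example is
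\begin{equation}\label{law}
\beta_cF_i(\om)=\begin{cases}
\sigma(\cos\om_+-\cos\om),&\om>\om_+,\\
0,&\om_-\le\om\le\om_+,\\
\sigma(\cos\om_--\cos\om),&\om<\om_-,
\end{cases}
\end{equation}
where $\beta_c>0$ is a friction coefficient. For $\om_-=\om_+$ this is the friction law of Ren and E \cite{RE}. We assume only that
\begin{equation}\label{hyp}
F_i\hbox{ is nondecreasing and locally Lipschitz on }(0,\pi),\qquad F_i'\in BV_{\rm loc}.
\end{equation}
Besides \eqref{law}, this covers the power laws $K_+(\om-\om_+)_+^m-K_-(\om_--\om)_+^m$ with $K_\pm\ge0$ and $m\ge1$, and the pinned contact point $F_i=0$.

\subsection{Some known results}
Without contact points, the local theory of water waves is well developed; see Wu \cite{Wu}, Shatah and Zeng \cite{SZ}, and the book \cite{La}. With surface tension and in two dimensions, Alazard, Burq and Zuily \cite{ABZ} solved the problem by energy estimates for surfaces in $H^{s+1/2}$, $s>5/2$.

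With contact points, de Poyferr\'e \cite{Po} obtained a priori estimates for gravity waves and small angles. For capillary waves with the law of Ren and E, Ming and Wang proved a priori estimates in \cite{MW1} and local well-posedness for angles below $\pi/16$ in \cite{MW2}. They reached all acute angles in \cite{MW3}, and Huang, Li and Wang \cite{HLW} recently treated compressible fluids with acute angles. These results allow curved bottoms. Their proofs differentiate the contact law several times and use the strictly positive dissipation that it produces. For viscous fluids with smooth increasing laws we refer to \cite{GT,GTWYZ,GTY}.

Hysteresis has been part of the physical theory of capillary waves since Young and Davis \cite{YD} and Hocking \cite{Ho}. It is the usual explanation for the amplitude-dependent damping of sloshing measured in \cite{CFF}, and the inviscid problem with hysteresis has been studied by formal expansions; see Viola, Brun and Gallaire \cite{VBG}. Rigorous results exist for quasistatic models, in which the fluid has no inertia \cite{AD}. We know of no existence or uniqueness theorem for the nonlinear water-waves problem with the law \eqref{law} when $\om_-<\om_+$.

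\subsection{Main results and ideas}
The velocity is determined by $h$ and $h_t$ through a Neumann problem, so we state the result in terms of $h$. We write $\psi$ for the trace on $\Gamma_t$ of the velocity potential, normalized to have mean zero.

\begin{theorem}\label{main}
Assume \eqref{hyp} and let $\frac52<s<\frac{11}4$. Let $h_0\in H^{s+1/2}(I)$ be positive on $\bar I$, and let $h_1\in H^{s-1}(I)$ have mean zero. Suppose that
\begin{equation}\label{data}
\om_i(0)<\frac{\pi}{s-1},\qquad h_1(x_i)=F_i(\om_i(0)),\qquad i=l,r.
\end{equation}
Then there is $T>0$ such that {\rm(WW)} has a unique solution with
\[
h\in C([0,T];H^{s+1/2}(I))\cap C^1([0,T];H^{s-1}(I)),\qquad (h,h_t)|_{t=0}=(h_0,h_1).
\]
It satisfies $\om_i,v_i\in H^{(2s-1)/3}(0,T)$.

The same $T$ serves for all nearby data which have the same volume and satisfy \eqref{data}. For such data the solution map is Lipschitz in the $H^1\times H^{1/2}$ norm of $(h,\psi)$. It is continuous with values in $C([0,T];H^{s'+1/2})\cap C^1([0,T];H^{s'-1})$ for every $s'<s$.
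\end{theorem}

Taking $s$ close to $5/2$, we cover all angles in $(0,2\pi/3)$. The only compatibility condition is the contact law itself. The angle may touch the thresholds tangentially or infinitely often.

\begin{remark}
Low regularity is forced by the problem. Take the law \eqref{law} with $\om_-<\om_+<\pi/(s-1)$, and data with $\om_l(0)=\om_+$ and $h_1'(0)>0$, so that $\dot\om_l(0)>0$. Now lower the initial angle slightly. By Theorem \ref{main}, $p_l$ stays at rest until some $t_*\in(0,T)$, when $\om_l$ crosses $\om_+$ with $\dot\om_l(t_*)>0$. At any such crossing the acceleration of $p_l$ jumps from $0$ to $\sigma\beta_c^{-1}\dot\om_l(t_*)\sin\om_+$. Hence $h$ is not $C^2$, however smooth the data are.
\end{remark}

\begin{remark}
We do not treat angles $\om_i\ge2\pi/3$, curved walls, or the multivalued law obtained from \eqref{law} when $\beta_c=0$. We do not claim continuity of the solution map in the top norm.
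\end{remark}

We now describe the difficulty and the proof. With surface tension, one time derivative is worth $3/2$ space derivatives. One derivative of \eqref{law} keeps its monotonicity, but controls only the level $s=2$, below the threshold $5/2$. Two derivatives produce a Dirac mass at each transition. We therefore work with $1+\theta$ time derivatives, where $\frac13<\theta<\frac12$. At this order monotonicity gives no sign. Moreover a stuck contact point dissipates nothing, and there is no viscosity to make up for a loss of derivatives.

The first step uses the key idea of Ming and Wang \cite{MW2}. Friction at the contact points is a dissipative boundary condition for a linear problem on the free surface, whose unknown is built from the curvature. The surface is then recovered from this unknown and its end values by an elliptic operator, made invertible by a large constant. We apply this scheme to the time derivative of the first variation of the energy. The linear problem then needs only one time derivative of its coefficients, so it can be interpolated to the order $\theta$. This solves the problem with the friction law (in units where $\sigma=1$)
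\begin{equation}\label{friction}
v_i+\cos\om_i=\gamma_i(t)
\end{equation}
for any given $\gamma_i\in H^{1+\theta}$.

The second step is to view hysteresis as friction with a moving static angle: the last line of (WW) is \eqref{friction} with $\gamma_i=\cos\om_i+F_i(\om_i)$. By a theorem of Bourdaud and Meyer \cite{BM}, this nonsmooth function of $\om_i$ acts on $H^{1+\theta}$, precisely because $\theta<\frac12$.

The third step closes the loop, and is the main new point. We prove that for \emph{every} solution of the interior equations in our class, $\dot\om_i$ belongs to $H^\theta$, with small norm on short time intervals (Proposition \ref{trace}). This gains one third of a time derivative over the Sobolev trace theorem. The proof uses the multiplier $\frac{x}{x+\rho}\pa_x$, where $\rho$ is a large multiple of the wavelength attached to each time frequency.

Several tools are borrowed. Treating capillary flow through the derivatives of its energy goes back to Zakharov \cite{Za} and to Beyer and G\"unther \cite{BG}. Time derivatives replace space derivatives near contact points in \cite{GT,MW3}. Proposition \ref{trace} is an analogue of hidden regularity for the wave equation \cite{LLT}, and is related to the smoothing effect in \cite{ABZ}. Multiplier identities for water waves in a tank are due to Alazard \cite{Al1,Al2}, in the case of right contact angles.

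\subsection{Organization of the paper}
Section 2 collects the quoted results, and Section 3 treats the domains and the elliptic problems. Section 4 rewrites (WW) in terms of the energy. Section 5 solves the linear problem. The trace estimate is proved in Section 6, and Theorem \ref{main} in Section 7.

\subsection{Notations}\

\noindent - We rescale time so that $\sigma=1$. This preserves \eqref{hyp}.

\noindent - $\eps=s-\frac52\in(0,\frac14)$ and $\theta=\frac23(\frac12+\eps)\in(\frac13,\frac12)$.

\noindent - $S(a)=a/\sqrt{1+a^2}$, $\varsigma_l=-1$, $\varsigma_r=1$. Thus $\kappa=-\pa_xS(h_x)$ and $\cos\om_i=\varsigma_iS(h_x(x_i))$.

\noindent - $H^r=H^r(I)$ for $r\ge0$, and $H^r$ is the dual of $H^{-r}$ for $-\frac12\le r<0$.

\noindent - $\bar f$ is the mean of $f$ on $I$, and $\Ho^r$ is the subspace of $H^r$ with mean zero.

\noindent - $\Ht^r(J)$ consists of the elements of $H^r(\R)$ supported in the closure of an interval $J$.

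\noindent - $CX$ and $L^pX$ are spaces of functions of time with values in $X$.

\section{Some preliminaries}

The first three lemmas are classical.

\begin{lemma}[Corner regularity \cite{Da,Gr}]\label{corner}
Let $\cK$ be a plane sector of opening $\om<\pi$ with smooth, possibly curved, sides. Let $\frac12<r<2$, $r\ne1,\frac32$. Let $\varphi\in H^1(\cK)$ be a variational solution of $\Delta\varphi=f\in H^{r-1}(\cK)$ with bounded support. Assume one of the following:
\begin{enumerate}
\item $\varphi$ has Neumann data in $H^{r-1/2}$ on each side, and $r<\pi/\om$;
\item $\varphi$ has such Neumann data on one side, Dirichlet data in $H^{r+1/2}$ on the other, and $r<\min(1,\pi/2\om)$.
\end{enumerate}
Then $\|\varphi\|_{H^{1+r}}$ is bounded by the norms of the data and $\|\varphi\|_{H^1}$.
\end{lemma}

\begin{lemma}[Sobolev scales \cite{Tr}]\label{scale}
For an interval $J$, the spaces $H^r(J)$, $r\ge0$, and $\Ht^r(J)$, $r\in\R$, are interpolation scales. One has $\Ht^r(I)=H^r$ for $-\frac12\le r<\frac12$. For $\frac12<r<\frac32$, $\Ht^r(I)$ is the subspace of $H^r$ vanishing at the end points. For $0\le r<\frac12$, indicator functions of intervals are uniformly bounded multipliers on $H^r(\R)$.
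\end{lemma}

\begin{lemma}[Kato \cite{Ka}; see {\cite[Chapter 5]{Pa}}]\label{kato}
Let a Hilbert space $X$ carry equivalent Hilbert norms with $\|\cdot\|_t\le e^{c|t-t'|}\|\cdot\|_{t'}$. Let $L(t)$ be maximal dissipative for $\|\cdot\|_t$, with a domain $D$ independent of $t$, and let $L(\cdot)x$ be $C^1$ for each $x\in D$. For $x_0\in D$ and $f\in C^1X$, the problem $x'=L(t)x+f$, $x(0)=x_0$ has a unique solution in $C^1X\cap CD$. It is given by Duhamel's formula, with an evolution operator that is strongly continuous on $X$ and on $D$.
\end{lemma}

Bourdaud and Meyer \cite{BM} (see also \cite{Os}) proved that
\begin{equation}\label{abs}
\big\||f|\big\|_{H^r(\R)}\le C\|f\|_{H^r(\R)}\qquad\hbox{for real $f$ and }0\le r<\tfrac32 .
\end{equation}
We need the following known consequence.

\begin{lemma}\label{comp}
Let $\Psi$ be Lipschitz on $[-K,K]$ with $\Psi'\in BV$. If $a:\R\to[-K,K]$ and $\dot a\in\Ht^\theta(0,1)$, then $\|\pa_t\Psi(a)\|_{H^\theta(\R)}\le C_\Psi\|\dot a\|_{H^\theta(\R)}$.
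\end{lemma}
\begin{proof}
Up to an affine function, $\Psi(a)$ is the integral of $|a-c|$ against the finite measure $\frac12\Psi''(dc)$. So it suffices to treat $|a-c|$, uniformly in $c$. This is trivial if $a-c$ has no zero. Otherwise $\|a-c\|_{L^\infty}\le\|\dot a\|_{L^2}$, and we apply \eqref{abs} with $r=1+\theta$ to $\eta(a-c)$, where $\eta\ge0$ is a fixed cutoff equal to $1$ on $[-1,2]$.
\end{proof}

\section{Surfaces, domains and elliptic estimates}

\subsection{Coordinates}
Let $Q=I\times(0,1)$. Fix a linear operator $\mathsf E$, bounded from $H^r$ to $H^{r+1/2}(Q)$ for $\frac12\le r\le4$, such that $\mathsf E\zeta$ equals $\zeta$ on the top side and $0$ on the bottom side. Fix a smooth $h_*$ close to $h_0$ in $H^{3/2+\eps}$, and put
\[
y_h(x,z)=z\,h_*(x)+\mathsf E(h-h_*)(x,z).
\]
We call $h$ \emph{admissible} if it lies in a fixed small ball of $H^{3/2+\eps}$ around $h_0$. The ball is chosen so that $(x,z)\mapsto(x,y_h)$ is a $C^1$ diffeomorphism from $Q$ to the fluid domain, and so that the contact angles stay uniformly below $\pi/(s-1)$. Then
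\begin{equation}\label{angles}
\frac{\pi}{\om_i}>\frac32+\eps,\qquad \frac{\pi}{2\om_i}>\frac12+\eps .
\end{equation}
In these coordinates the Dirichlet integral is $\int_QA(h)\na\phi\cdot\na\phi$, where
\[
A(h)=\begin{pmatrix}\pa_zy_h&-\pa_xy_h\\-\pa_xy_h&(1+(\pa_xy_h)^2)/\pa_zy_h\end{pmatrix}.
\]
The map $h\mapsto A(h)$ is smooth from $H^{r+1/2}$ to $H^r(Q)$ for $1+\eps\le r\le2$.

\subsection{Elliptic estimates}

\begin{lemma}\label{ell}
Let $h$ be admissible, and consider $\dive(A(h)\na\phi)=f$ in $Q$.
\begin{enumerate}
\item Let $f\in H^{\eps-1/2}(Q)$, with Dirichlet data in $H^{1+\eps}$ on the top and conormal data in $H^\eps$ on the other sides. Then there is a unique solution in $H^{3/2+\eps}(Q)$.
\item Let $r\in\{\frac12+\eps,1+\eps,\frac32+\eps\}$, and assume $h\in H^{2+\eps}$ in the last case. Let $f\in H^{r-1}(Q)$, with conormal data in $H^{r-1/2}$ on each side whose total integral is $\int_Qf$. Then there is a solution in $H^{1+r}(Q)$, unique up to constants.
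\end{enumerate}
The solution operators depend smoothly on $h$, and are bounded in terms of the stated norm of $h$.
\end{lemma}
\begin{proof}
For smooth $h$ this follows from Lemma \ref{corner} and \eqref{angles}. The lower corners are right angles and impose only $r<2$. For general $h$ we freeze the coefficients on a fine partition of unity. With $r=\frac12+\eps$ in case (1), we use the product estimate
\[
\|a\mathbf f\|_{H^r(Q)}\le C\|a\|_{L^\infty}\|\mathbf f\|_{H^r}+C\|a\|_{H^{\max(r,1+\eps)}}\|\mathbf f\|_{H^{r-\eps/2}} .
\]
On each patch the first term is absorbed, since $A(h)$ is H\"older continuous. The second term is handled by interpolation and the variational estimate. This gives an a priori estimate with the stated dependence on $h$. Existence follows by smoothing $h$. The smooth dependence follows from that of $A(h)$.
\end{proof}

Given $\psi$ on the top side, let $\phi$ be its harmonic extension with zero Neumann data on $\Gamma_b$. The Dirichlet--Neumann operator is $G(h)\psi=A(h)\na\phi\cdot e_z|_{z=1}$. It is symmetric and bounded from $H^{1/2}$ to $H^{-1/2}$. Lemma \ref{ell} and interpolation give the following.

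\begin{corollary}\label{DN}
For admissible $h$, $G(h)$ is an isomorphism from $\Ho^{1+\eps}$ to $\Ho^\eps$, and is bounded from $H^1$ to $L^2$. The maps $(h,\psi)\mapsto\phi\in H^{3/2+\eps}(Q)$ and $(h,\psi)\mapsto G(h)\psi\in H^\eps$ are smooth in $H^{3/2+\eps}\times H^{1+\eps}$.
\end{corollary}

All of this section remains true with $\eps/2$ in place of $\eps$.

\section{An equivalent form of the problem}

Let $(V,B)$ be the velocity on the surface, so that
\[
B=\frac{G(h)\psi+h_x\psi_x}{1+h_x^2},\qquad V=\psi_x-Bh_x .
\]
As usual \cite{Za,La}, the first three lines of (WW) are understood as the system
\begin{equation}\label{ZCS}
h_t=G(h)\psi,\qquad \psi_t+N+gh=\pa_xS(h_x),\qquad N=\frac{\psi_x^2}2-\frac{(G(h)\psi+h_x\psi_x)^2}{2(1+h_x^2)},
\end{equation}
where a function of time may be added to $\psi$. As a function of $(h_x,\psi_x,G(h)\psi)$, the quantity $N$ has the gradient
\begin{equation}\label{gradN}
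(-BV,\ V,\ -B).
\end{equation}

\subsection{The energy and its Hessian}
We use the spaces
\begin{align*}
\cB&=\Ho^{3/2+\eps}\times\Ho^{1+\eps},&\cH&=\Ho^1\times\Ho^{1/2},&\cZ&=\Ho^\eps\times\Ho^{\eps-1/2},\\
\cD&=H^{3/2}\times\Ho^1,&\cY&=H^{1/2+\eps}\times\Ho^\eps,&\cH^*&=L^2\times\Ho^{-1/2}.
\end{align*}
Here $\cH^*$ is the dual of $\cH$ for the pairing $\langle(p,n),(\zeta,\xi)\rangle=\int p\zeta_x+\int n\xi$. We write $\cB^\flat$ for $\cB$ with $\eps/2$ in place of $\eps$.

Put $\psi_0=G(h_0)^{-1}h_1$ and $U_0=(h_0,\psi_0)$. For $U=(h,\psi)\in U_0+\cB$ and a constant $\Lambda$, let
\[
\cE(U)=\frac12\int\psi\,G(h)\psi+\int\Big(\sqrt{1+h_x^2}+\frac\Lambda2h^2\Big).
\]
We also write $\mathcal If(x)=\int_0^x(f-\bar f)$, which vanishes at both end points.

\begin{lemma}\label{hess}
There are $\Lambda>0$ and a closed ball $\cO\subset U_0+\cB$ centered at $U_0$ with the following properties.
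\begin{enumerate}
\item $d\cE$ is smooth from $\cO$ to $\cY$, and
\begin{equation}\label{dE}
d\cE(U)=(p,n),\qquad p=S(h_x)-\mathcal I(N+\Lambda h),\qquad n=G(h)\psi .
\end{equation}
\item $\bA(U)=d^2\cE(U)$ extends to a symmetric, uniformly coercive operator from $\cH$ to $\cH^*$. This extension is a smooth function of $U$, also for the topology of $\cB^\flat$.
\item $\bA(U)$ is an isomorphism from $\cB$ to $\cY$.
\end{enumerate}
The operators $\bA$, $\bA^{-1}$ and $d\bA$ are bounded on $\cO$ in the settings of both {\rm(2)} and {\rm(3)}.
\end{lemma}
\begin{proof}
(1) Let $K=\frac12\int\psi G(h)\psi=\frac12\int_QA(h)\na\phi\cdot\na\phi$. Clearly $d_\psi K=G(h)\psi$. If $h$ and $G(h)\psi$ are smooth, then $\phi\in H^2$, and Hadamard's formula gives
\[
d_hK[u]=\int\Big(\frac{V^2+B^2}2-B\,G(h)\psi\Big)u=\int Nu .
\]
The walls do not contribute, because the displacement is vertical. Such pairs $(h,\psi)$ are dense by Corollary \ref{DN}. Since $H^\eps\cdot H^\eps\subset H^{2\eps-1/2}$, the map $U\mapsto\mathcal IN$ is smooth with values in $H^{1/2+2\eps}$. This proves (1).

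(2) Let $Z=(u,\chi)$ and $\varphi=d\phi[Z]$. Then $\varphi=\chi$ on the top, and
\[
\int_Q\big(A\na\varphi+A'[u]\na\phi\big)\cdot\na\xi=0
\]
for all $\xi\in H^1(Q)$ vanishing on the top. The second variation of $\phi$ vanishes on the top, so
\begin{equation}\label{d2K}
d^2K[Z,Z]=\int_QA\na\varphi\cdot\na\varphi+2A'[u]\na\phi\cdot\na\varphi+\tfrac12A''[u,u]\na\phi\cdot\na\phi .
\end{equation}
The embeddings $H^{1/2\pm\eps}(Q)\subset L^{4/(1\mp2\eps)}(Q)$ give
\[
\big\|\,|\na\mathsf Eu|\,|\na\phi|\,\big\|_{L^2(Q)}\le C\|u\|_{H^{1-\eps}}\|\phi\|_{H^{3/2+\eps}(Q)} .
\]
Hence $Z\mapsto\varphi$ is bounded from $\cH$ to $H^1(Q)$, and \eqref{d2K} is a bounded form on $\cH$. Both depend smoothly on $(A,A',A'')$ in the uniform norm and on $\phi\in H^{3/2+\eps}(Q)$, and hence on $U$. The same argument works with $\eps/2$. It also gives
\[
d^2K[Z,Z]\ge c_0\|\chi\|_{H^{1/2}}^2-C\|u\|_{H^{1-\eps}}^2 .
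\]
The rest of the Hessian is $\int S'(h_x)u_x^2+\Lambda u^2$, so $\bA$ is coercive for large $\Lambda$.

(3) By the proof of (1), $\bA$ differs by a compact operator from
\[
(u,\chi)\mapsto\big(S'(h_x)u_x,\ G(h)\chi+d_h(G(h)\psi)[u]\big).
\]
This map is triangular with invertible diagonal from $\cB$ to $\cY$. So $\bA$ is Fredholm of index zero, and it is injective by (2). The uniform bounds follow by shrinking $\cO$.
\end{proof}

\subsection{The equation and the conditions at $p_i$}
For $Y=(p,n)$ define
\[
\cJ Y=(n,\ p_x-\overline{p_x}),\qquad \fb_iY=(n+\varsigma_ip)(x_i),\qquad \fb=(\fb_l,\fb_r).
\]
The operator $\cJ$ maps $\cD$ to $\cH$ and $\cY$ to $\cZ$, and $\|Y\|_\cD\simeq\|Y\|_{\cH^*}+\|\cJ Y\|_\cH$. For $Y\in\cD$, integration by parts gives
\begin{equation}\label{green}
\langle Y,\cJ Y\rangle=\sum_i\varsigma_i\,p(x_i)\,n(x_i)\le\tfrac14|\fb Y|^2 .
\end{equation}
This inequality expresses the dissipation at the contact points.

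Let $\cR(h,\psi)=(\Lambda-g)(0,h-\bar h)$. By \eqref{dE}, system \eqref{ZCS} with $\bar\psi=0$ reads
\begin{equation}\label{ham}
U_t=\cF(U):=\cJ\,d\cE(U)+\cR U .
\end{equation}
The end values of $d\cE(U)=(p,n)$ are $\varsigma_ip(x_i)=\cos\om_i$ and $n(x_i)=v_i$. So the friction law \eqref{friction} is $\fb\,d\cE(U)=\gamma$.

Now put $Z=U_t$ and $Y=\pa_td\cE(U)=\bA(U)Z$. Formally,
\begin{equation}\label{Yeq}
Y_t=\bA(U)\cJ Y+d\bA(U)[Z]Z+\bA(U)\cR Z,\qquad \fb Y=\dot\gamma .
\end{equation}
This is the system that we shall iterate.

\subsection{Recovery of the surface and the velocity}

\begin{lemma}\label{rec}
Let $U\in\cO$. Then $\cF(U)\in\cB$ if and only if $(h,G(h)\psi)\in H^{s+1/2}\times H^{s-1}$. Along a continuous curve in $\cO$, the same equivalence holds for continuity. In this case the norms of
\[
h\in H^{3+\eps},\qquad \phi\in H^{5/2+\eps}(Q),\qquad\psi\in H^{2+\eps},\qquad V,B\in H^{1+\eps}
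\]
are bounded in terms of $\|\cF(U)\|_\cB$. Moreover $V(x_i)=0$, and for $(u,\chi)\in H^{3/2+\eps}\times H^{1+\eps}$,
\begin{equation}\label{shape}
d(G(h)\psi)[u,\chi]=G(h)(\chi-Bu)-(Vu)_x .
\end{equation}
\end{lemma}
\begin{proof}
Let $\cF(U)\in\cB$. This means that $G(h)\psi\in H^{3/2+\eps}$ and $\pa_xS(h_x)-N-gh\in H^{1+\eps}$. Lemma \ref{ell}(2) with $r=1+\eps$ gives $N\in H^{1/2+\eps}$, hence $h\in H^{5/2+\eps}$. The same lemma with $r=\frac32+\eps$ now gives $\phi\in H^{5/2+\eps}(Q)$ and $V,B,N\in H^{1+\eps}$. Hence $h\in H^{3+\eps}$. The converse follows from the case $r=\frac32+\eps$. Each step is bounded and continuous.

The velocity is continuous up to the corners and tangent to the walls, so $V(x_i)=0$. Finally, the symmetry of $d^2K$ and \eqref{gradN} give
\[
\int\xi\,d_h(G(h)\psi)[u]=\int u\,\big(V\xi_x-B\,G(h)\xi\big).
\]
An integration by parts yields \eqref{shape}, which is Lannes' formula \cite{La} for the tank.
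\end{proof}

\section{The linear problem with friction}

We consider
\begin{equation}\label{lin}
Y_t=\bA(t)\cJ Y+f,\qquad \fb Y=b(t),\qquad Y(0)=Y_0
\end{equation}
on $[0,T]$, $T\le1$. Here $\bA(t):\cH\to\cH^*$ is symmetric and $C^1$ in time, with
\begin{equation}\label{Aass}
C_0^{-1}\|X\|_\cH^2\le\langle\bA(t)X,X\rangle\le C_0\|X\|_\cH^2,\qquad T\sup_t\|\bA_t\|\le1 .
\end{equation}

\begin{proposition}\label{linear}
Problem \eqref{lin} has a linear solution operator $(Y_0,f,b)\mapsto Y$ with the following properties. The constant $C_1$ depends only on $C_0$ and $s$.
\begin{enumerate}
\item One has
\begin{equation}\label{est0}
\|Y\|_{C\cH^*}\le C_1\big(\|Y_0\|_{\cH^*}+\|f\|_{L^1\cH^*}+\|b\|_{L^2}\big).
\end{equation}
The function $\widetilde Y(t)=\int_0^tY$ belongs to $C\cD$, and
\begin{equation}\label{weak}
\bA^{-1}Y\Big|_0^t=\cJ\widetilde Y(t)+\int_0^t\big(\bA^{-1}f+(\bA^{-1})_tY\big),\qquad \fb\widetilde Y(t)=\int_0^tb .
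\end{equation}
\item For fixed data, $Y\in C\cH^*$ depends continuously on $\bA$, for uniform convergence within the class \eqref{Aass}.
\item If $Y_0\in\cY$, $f\in L^1\cY$ and $b\in\Ht^\theta(0,\infty)$, then $Y\in C\cY$ and
\begin{equation}\label{estY}
\|Y\|_{C\cY}\le C_1\big(\|Y_0\|_\cY+\|f\|_{L^1\cY}+\|b\|_{H^\theta(\R)}\big).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: strong solutions.} Let $\cD_0=\cD\cap\ker\fb$. By \eqref{green}, $\bA(t)\cJ$ is dissipative on $\cD_0$ for the norm $\langle Y,\bA(t)^{-1}Y\rangle^{1/2}$. We check that it is maximal. For $X=(u,\chi)\in\cH$, the conditions $Y\in\cD_0$ and $\cJ Y=X$ are equivalent to
\[
\langle Y,(\zeta,\xi)\rangle+\int(\chi\zeta-u\xi)+\sum_iu(x_i)\zeta(x_i)=0\qquad\hbox{for all }(\zeta,\xi)\in\cH .
\]
Inserting $Y=\bA X+f$ gives a coercive problem for $X$. The Lax--Milgram lemma therefore solves $Y-\bA\cJ Y=f$.

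The boundary data are lifted by $(b_l(x-1)+b_rx,\,0)$, which lies in the kernel of $\cJ$. So Lemma \ref{kato} gives a solution $Y\in C^1\cH^*\cap C\cD$ whenever $Y_0\in\cD_0$, $f\in C^1\cH^*$, $b\in C^2$ and $b(0)=0$.

\emph{Step 2: the estimate in $\cH^*$.} For strong solutions, \eqref{green} gives
\[
\frac d{dt}\langle Y,\bA^{-1}Y\rangle\le\tfrac12|b|^2+C\|f\|_{\cH^*}\|Y\|_{\cH^*}+C\|\bA_t\|\,\|Y\|_{\cH^*}^2 .
\]
This proves \eqref{est0}, and we extend the solution operator by density. The identities \eqref{weak} hold for strong solutions. The first one shows that $\widetilde Y$ converges in $C\cD$ along an approximating sequence, so both pass to the limit.

For (2), let $Y$ and $Y^j$ be strong solutions with the same data and with coefficients $\bA$ and $\bA^j$. Then $Y^j-Y$ solves the problem for $\bA^j$ with the source $(\bA^j-\bA)\cJ Y$ and no other data. Thus (2) follows from \eqref{est0} and density.

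\emph{Step 3: the estimate in $\cD$.} Let $Y$ be a strong solution with $f=0$. We apply \eqref{est0} to its difference quotients in time and pass to the limit:
\[
\|Y_t(t)\|_{\cH^*}\le C\Big(\|Y_0\|_\cD+\|\dot b\|_{L^2}+\int_0^t\|\bA_t\|\,\|\cJ Y\|_\cH\Big).
\]
Since $\cJ Y=\bA^{-1}Y_t$, Gronwall's inequality gives
\begin{equation}\label{est1}
\|Y\|_{C\cD}\le C\big(\|Y_0\|_\cD+\|b\|_{H^1}\big)\qquad\hbox{for }Y_0\in\cD_0,\ b\in\Ht^1(0,\infty).
\end{equation}
The same holds with any initial time.

\emph{Step 4: interpolation.} We have
\[
[\cH^*,\cD]_\theta\subset\cY\subset[\cH^*,\cD_0]_\theta .
\]
The first inclusion holds because $\frac32\theta=\frac12+\eps$. For the second, note that $\cD_0$ contains all $(p,n)\in\Ht^{3/2}(I)\times\Ht^1(I)$ with $\bar n=0$. The mean is removed by the projection $n\mapsto n-\bar n\varphi$, where $\varphi\in C_c^\infty(I)$ has mean one. By Lemma \ref{scale}, $[\cH^*,\cD_0]_\theta$ therefore contains every $(p,n)\in\cY$ with $p(x_l)=p(x_r)=0$. A general element of $\cY$ differs from such a pair by an element of a fixed two-dimensional subspace of $\cD_0$.

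We now interpolate between \eqref{est0} and \eqref{est1}. The evolution operator is bounded on $\cY$, and the map $b\mapsto Y(t)$ is bounded from $\Ht^\theta(0,\infty)$ to $\cY$. Continuity in time follows by density. Duhamel's formula gives \eqref{estY}.
\end{proof}

\section{The estimate for the contact angles}

In this section no condition is imposed at the contact points.

\begin{proposition}\label{trace}
Let $U:[-T_0,T_0]\to\cO$ be a solution of \eqref{ham}, of class $C^1$ in $\cB$, with $\|U_t\|_\cB\le L$. Put $a_i(t)=h_x(t,x_i)$. Then
\[
\|\mathbf 1_{(0,T)}\,\dot a_i\|_{H^\theta(\R)}\le\varpi(T)\qquad\hbox{for small }T>0,
\]
where $\varpi$ depends only on $s,g,\cO,L,T_0$, and $\varpi(T)\to0$ as $T\to0$.
\end{proposition}

By symmetry we treat only $p_l$, and we write $\om=\om_l$ and $a=a_l$. Constants $C$ depend on $s,g,\cO,L,T_0$.

\subsection{An inequality for the Dirichlet--Neumann operator}
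Fix a time. By Lemma \ref{rec}, $h$ is bounded in $W^{2,\infty}$. Near $p_l$ we use the complex coordinate
\[
\mathsf z=re^{i\vartheta}=\frac{x+i\,(y-h(x)+ax)}{1+ia}.
\]
The fluid becomes a part of the sector $\cK=\{-\om<\vartheta<0\}$, and $\mathsf z=x$ on the surface. This change of variables is $C^{1,1}$, and it is conformal at the corner. Hence there is a uniform $r_0>0$ such that the harmonic extension $W$ of a function $w$ satisfies
\begin{equation}\label{var}
\int_I\xi\,G(h)w=\int_\cK\mathsf A\na W\cdot\na\xi
\end{equation}
for all $\xi\in H^1(\cK)$ supported in $r\le2r_0$. The matrix $\mathsf A$ is symmetric, uniformly positive and Lipschitz, with $\mathsf A(0)={\rm Id}$.

Fix a cutoff $\eta$ equal to $1$ on $[0,r_0]$ and supported in $[0,2r_0)$. Let $\cK_0=\cK\cap\{r<r_0\}$. For $0<\rho\le1$ put
\[
m(r)=\eta(r)\,\frac r{r+\rho},\qquad \mu(r)=\frac{\rho}{(r+\rho)^2}.
\]
Then $m'=\mu$ on $[0,r_0]$, while $m'$, $m''$ and $\mu$ are uniformly bounded for $r\ge r_0$.

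\begin{lemma}\label{rellich}
There are $c_0,C>0$, independent of $\rho$, such that for all $w\in H^{1+\eps}$,
\[
\int_I(mw)_x\,G(h)w\ \ge\ c_0\int_{\cK_0}\mu|\na W|^2-C\int_I\frac{w^2}{(x+\rho)^2}-C\|w\|_{H^{1/2}}^2 .
\]
\end{lemma}
\begin{proof}
By density and Lemma \ref{ell} we may assume that $W\in H^2$. Recall that $\|W\|_{H^1}\le C\|w\|_{H^{1/2}}$. Put
\[
\mathcal C=\{-\om<\vartheta<-\om/3\},\qquad\varkappa(r)=\frac r{(r+\rho)^2}.
\]

\emph{Step 1: a Rellich identity.} Let $\alpha_0(\vartheta)$ be smooth, equal to $1$ for $\vartheta\ge-\om/3$ and to $0$ for $\vartheta\le-2\om/3$. Consider the vector field
\[
X=\eta(r)\Big(\alpha_0\,\frac{\mathsf z}{\mathsf z+\rho}+(1-\alpha_0)\,\frac{\mathsf z}{r+\rho}\Big).
\]
It is tangent to both sides of $\cK$ and equals $m(x)$ on the surface. It satisfies $|X|\le C$ and $|\na X|\le C/(r+\rho)$. In $\cK_0$,
\[
X-\frac{\mathsf z}{\mathsf z+\rho}=(1-\alpha_0)\,\frac{\mathsf z(\mathsf z-r)}{(\mathsf z+\rho)(r+\rho)},
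\qquad\hbox{so}\qquad|\bar\pa X|\le C\varkappa\,\mathbf 1_{\mathcal C}.
\]
We take $\xi=X\cdot\na W$ in \eqref{var} and integrate by parts:
\[
\int_Imw_x\,G(h)w=\int_\cK\mathsf A_{jk}\,\pa_kX_l\,\pa_jW\pa_lW-\tfrac12\big((\dive X)\mathsf A+X\cdot\na\mathsf A\big)\na W\cdot\na W .
\]
Replacing $\mathsf A$ by ${\rm Id}$ changes the right side by at most $C\|W\|_{H^1}^2$, because $r|\na X|\le C$. What remains involves only the trace-free symmetric part of $\na X$, which is bounded by $C|\bar\pa X|$.

Next we take $\xi=m'(r)W$ in \eqref{var}. We use Young's inequality and $|\mu'|^2/\mu\le4\varkappa r^{-2}$. Adding the two results, we obtain
\[
\int_I(mw)_xG(h)w\ge c_0\int_{\cK_0}\mu|\na W|^2-C\,\mathcal Q(\eta W)-C\|w\|_{H^{1/2}}^2,
\]
where
\[
\mathcal Q(W')=\int_{\mathcal C}\varkappa|\na W'|^2+\int_\cK\varkappa\,r^{-2}|W'|^2 .
\]

\emph{Step 2: the exact sector.} Write $\eta W=W_0+W_1$. Here $W_0$ is the harmonic function in $\cK$ with finite Dirichlet integral, with values $\eta w$ on $\vartheta=0$ and zero Neumann data on $\vartheta=-\om$. Let $\lambda=\pi/2\om>3/4$. In the variable $\alpha=\log r$, $W_0(\cdot,\vartheta)$ is the convolution of $\eta w$ with the Poisson kernel
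\[
P_\vartheta(\alpha)=\frac1\om\,\frac{\sin(\lambda|\vartheta|)\cosh(\lambda\alpha)}{\cosh(2\lambda\alpha)-\cos(2\lambda\vartheta)} .
\]
This kernel is positive, has mass one, and is $O(e^{-\lambda|\alpha|})$ for $|\alpha|\ge1$, uniformly in $\vartheta$. In $\mathcal C$ its gradient in $(\alpha,\vartheta)$ is $O(e^{-\lambda|\alpha|})$ for all $\alpha$. Moreover $\varkappa(e^\alpha)\le e^{|\alpha-\alpha'|}\varkappa(e^{\alpha'})$. Since $\lambda>\frac12$, Young's convolution inequality gives
\[
\mathcal Q(W_0)\le C\int\varkappa\,(\eta w)^2\,d\alpha\le C\int_I\frac{w^2}{(x+\rho)^2}\,dx .
\]

\emph{Step 3: the correction.} The function $W_1$ vanishes on $\vartheta=0$. For test functions $\xi$ vanishing there, \eqref{var} gives
\[
\int_\cK\na W_1\cdot\na\xi=\int_\cK\mathbf f\cdot\na\xi+f_0\xi,
\]
where $\mathbf f=\eta({\rm Id}-\mathsf A)\na W+W\na\eta$ and $f_0=-\mathsf A\na W\cdot\na\eta$. These satisfy
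\[
\int_\cK r^{-1}|\mathbf f|^2+rf_0^2\le C\|W\|_{H^1}^2 .
\]
On each arc, Wirtinger's inequality gives $\|W_1\|_{L^2(d\vartheta)}\le\lambda^{-1}\|\pa_\vartheta W_1\|_{L^2(d\vartheta)}$. For $\xi=W_1/(r+\rho)$ we therefore have
\[
\int_\cK\na W_1\cdot\na\xi\ge\Big(1-\frac1{2\lambda}\Big)\int_\cK\frac{|\na W_1|^2}{r+\rho}.
\]
By the Cauchy--Schwarz inequality and Wirtinger's inequality again,
\[
\mathcal Q(W_1)\le\int_\cK\frac{|\na W_1|^2+r^{-2}W_1^2}{r+\rho}\le C\|w\|_{H^{1/2}}^2 .\qedhere
\]
\end{proof}

\subsection{Localization in time frequency}
In the rest of this section we add a function of time to $\psi$ so that \eqref{ZCS} holds exactly. We use $\cB$ and $\cZ$ without the condition of mean zero. By Lemma \ref{rec} and by differentiation of \eqref{ham}, the following are bounded uniformly in time:
\begin{equation}\label{bounds}
\begin{gathered}
h\in H^{3+\eps},\quad h_t\in H^{3/2+\eps},\quad h_{tt}\in H^\eps,\\
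\psi\in H^{2+\eps},\quad\psi_t\in H^{1+\eps},\quad\psi_{tt}\in H^{\eps-1/2},\\
V,B\in H^{1+\eps},\quad B_t\in L^2 .
\end{gathered}
\end{equation}
For the mean of $\psi_{tt}$ we used \eqref{ZCS} and \eqref{gradN}. For $B_t$ we used $B=(h_t+h_x\psi_x)/(1+h_x^2)$. We extend the coefficients $h,V,B$ to all times by freezing them at $\pm T_0$, and we put $c=S'(h_x)$.

Let $0<T_1<T_0/2$. Let $\eta_1$ be a cutoff with $0\le\eta_1\le1$, equal to $1$ on $[-T_1,T_1]$ and supported in $(-2T_1,2T_1)$. Constants $C_{T_1}$ may depend on $T_1$, but constants $C$ may not. For dyadic $\tau\ge1$, let $\Delta_\tau$ be the Littlewood--Paley operator in time at frequency $\tau$. We set
\[
\Pi f=\Delta_\tau(\eta_1f),\qquad u=\Pi h,\qquad\chi=\Pi\psi,\qquad w=\chi-Bu,\qquad q=c\,u_x,\qquad k=\tau^{2/3}.
\]
From now on $\|\cdot\|_X$ denotes the norm of $L^2(\R_t;X)$, and $\|\cdot\|$ the norm of $L^2(\R\times I)$. Define
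\[
e_\tau=\|\Pi U_t\|_\cB+\|\Pi U_{tt}\|_\cZ,\qquad E=\tau^{-1-\theta}e_\tau+C_{T_1}\tau^{-3/2},
\]
with $C_{T_1}$ large. By Plancherel's theorem and \eqref{bounds},
\begin{equation}\label{esum}
\sum_\tau e_\tau^2\le CT_1 .
\end{equation}

\begin{lemma}\label{loc}
The functions $u,\chi,w,q$ satisfy
\begin{equation}\label{sys}
u_t+(Vu)_x=G(h)w+R_1,\qquad w_t+Vw_x=q_x+R_2,\qquad\chi_t=q_x+R_3 .
\end{equation}
Moreover,
\begin{equation}\label{sizes}
\begin{split}
k\|u\|+k^{1/2}\big(\|u\|_{L^\infty}+\|w\|+\|R_1\|\big)&\le CE,\\
\|u\|_{H^1}+\|w\|_{H^{1/2}}+\|R_2\|&\le CE,\\
k^{-1/2}\big(\|w\|_{H^1}+\|R_3\|\big)&\le CE .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the equations.} Suppose that a nonlinear expression $\Phi$ of the solution satisfies
\[
\big|\Phi(U(t'))-\Phi(U(t))-d\Phi(U(t))\,(U(t')-U(t))\big|_X\le C|t-t'|^\beta
\]
for $|t|,|t'|\le T_0$. We multiply by $\eta_1(t')$ and integrate against the kernel of $\Delta_\tau$. For $|t|>T_0$ we expand at the nearer of $\pm T_0$ instead. Since $\Pi1=O(\tau^{-\infty})$ in $L^2(\R)$, we get
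\[
\|\Pi\,\Phi(U)-d\Phi(U)\,\Pi U\|_X\le C_{T_1}\tau^{-\beta}.
\]
We use this in three cases, writing $\delta$ for the increment between $t$ and $t'$.

For $\Phi=G(h)\psi$ we may take $X=L^2$ and $\beta=2$, by Corollary \ref{DN}.

For $\Phi=S(h_x)$ we may take $X=H^1$ and $\beta=\frac32$. Indeed the remainder is at most $C|\delta h_x|_{L^\infty}|\delta h_x|_{H^1}$. By \eqref{bounds} and interpolation, these two factors are $O(|t-t'|)$ and $O(|t-t'|^{1/2})$.

For $\Phi=N$, viewed as a function of $(h_x,\psi_x,h_t)$, we may take $X=L^2$ and $\beta=\frac32$. Indeed these three arguments are bounded in $H^1$ and Lipschitz in time in $L^2$. So they are $\frac12$-H\"older in time in $L^\infty$.

The derivative of the cutoff produces two more terms. By \eqref{bounds} and interpolation,
\[
\|\Delta_\tau(\eta_1'h)\|\le C_{T_1}\tau^{-2},\qquad\|\Delta_\tau(\eta_1'\psi)\|\le C_{T_1}\tau^{-3/2}.
\]
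Applying $\Pi$ to \eqref{ZCS}, and using \eqref{shape} and \eqref{gradN}, we obtain the first equation of \eqref{sys} with $\|R_1\|\le C_{T_1}\tau^{-2}\le k^{-1/2}E$. We also obtain
\begin{equation}\label{chi}
\chi_t+V\chi_x-Bu_t-BVu_x+gu=q_x+R_4,\qquad\|R_4\|\le C_{T_1}\tau^{-3/2}\le E .
\end{equation}
This gives the other two equations, with $R_2=R_4-(g+B_t+VB_x)u$.

\emph{Step 2: the sizes.} Both $u$ and $\chi$ have time frequency comparable to $\tau$. Hence
\[
\|(u,\chi)\|_\cB\le C\tau^{-1}e_\tau+C_{T_1}\tau^{-2},\qquad
\|(u,\chi)\|_\cZ\le C\tau^{-2}e_\tau+C_{T_1}\tau^{-3}.
\]
These are bounded by $Ck^{1/2+\eps}E$ and $Ck^{\eps-1}E$ respectively. Interpolation in $x$ gives
\[
\|u\|_{H^1}+k^{1/2}\|\chi\|+k^{-1/2}\|\chi\|_{H^1}\le CE .
\]
Thus $\|w\|_{H^1}\le Ck^{1/2}E$. The first equation of \eqref{sys} and Corollary \ref{DN} then give $\|u_t\|\le Ck^{1/2}E$, so $\|u\|\le Ck^{-1}E$. The bounds for $\|u\|_{L^\infty}$, $\|w\|$ and $\|w\|_{H^{1/2}}$ follow by interpolation. Those for $R_2$ and $R_3$ follow from \eqref{bounds} and \eqref{chi}.
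\end{proof}

\subsection{The trace estimate}

\begin{lemma}\label{dyadic}
There is $\tau_0$, independent of $T_1$, such that $\|\Delta_\tau(\eta_1a)\|_{L^2(\R)}\le CE$ for $\tau\ge\tau_0$.
\end{lemma}
\begin{proof}
We take $\rho=M/k$, where $M\ge1$ will be fixed in Step 3. We assume that $k$ is large enough to have $\rho\le1$ and $1/k\le r_0/8$. Until Step 3 the constants do not depend on $M$. Let $W$ be the harmonic extension of $w$, and put
\[
\cL=\iint_{\R\times I}\mu\,q^2+\iint_{\R\times\cK_0}\mu|\na W|^2,\qquad\mathcal M=k\iint_{\R\times I}\mu\,w^2 .
\]
Both quantities are finite.

\emph{Step 1: the multiplier.} The function $\int_Im\,w\,u_x$ tends to zero as $|t|\to\infty$. We integrate its time derivative, using \eqref{sys} and $m(0)=m(1)=0$. The two terms containing $mVu_xw_x$ cancel, and we find
\begin{multline*}
\frac12\iint\Big(\frac mc\Big)_xq^2+\iint(mw)_xG(h)w\\
=\iint m'w\,(Vu)_x+mV_x\,u\,w_x+m\,u_xR_2-(mw)_xR_1 .
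\end{multline*}
We have $|m|\le C$ and $|m'|\le Ck$. Since $V(0)=0$ and $V\in H^1$, we have $|V|\le Cx^{1/2}$, and so $|m'V|\le Ck^{1/2}$. The right side is therefore at most
\begin{multline*}
C\big(k^{1/2}\|w\|\,\|u_x\|+k\|w\|\,\|u\|_{L^\infty}+\|u\|_{L^\infty}\|w_x\|\\
+\|u_x\|\,\|R_2\|+(k\|w\|+\|w_x\|)\|R_1\|\big),
\end{multline*}
which is at most $CE^2$ by \eqref{sizes}. On the left, $(m/c)_x\ge\mu/c-C$. We apply Lemma \ref{rellich} and note that $(x+\rho)^{-2}=k\mu/M$. This gives
\begin{equation}\label{LM}
\cL\le\frac CM\,\mathcal M+CE^2 .
\end{equation}

\emph{Step 2: the bound for $\mathcal M$.} We claim that
\begin{equation}\label{ML}
\mathcal M\le C(\cL+E^2).
\end{equation}
The region $x\ge r_0/4$ contributes at most $Ck\|w\|^2\le CE^2$. We cover $[0,r_0/4]$ by the intervals $J=[j/k,(j+1)/k]$. To each we attach the parallelogram $Q_J=J+[0,1/k]\,e^{-i\om/2}\subset\overline{\cK_0}$. These parallelograms have disjoint interiors. Since $\rho\ge1/k$, the weight $\mu$ is comparable on $Q_J$ to the constant $\mu_J=\mu(j/k)\le k$.

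Fix $\varphi\in C_c^\infty(0,1)$ with integral one, and put $\langle f\rangle_J=k\int\varphi(kx-j)f\,dx$. The trace and Poincar\'e inequalities give, at each time,
\[
k\int_Jw^2\le C\int_{Q_J}|\na W|^2+C\langle\chi\rangle_J^2+Ck\int_Ju^2 .
\]
We multiply by $\mu_J$, sum over $J$ and integrate in time. The first term contributes at most $C\cL$, and the last at most $Ck^2\|u\|^2\le CE^2$.

For the middle term we use the time frequency of $\chi$ and the third equation of \eqref{sys}. The derivative in $q_x$ falls on $\varphi$, and $\tau=k^{3/2}$. Hence
\[
\|\langle\chi\rangle_J\|_{L^2(\R)}\le C\tau^{-1}\|\langle q_x+R_3\rangle_J\|_{L^2(\R)}
\le C\|q\|_{L^2(\R\times J)}+Ck^{-1}\|R_3\|_{L^2(\R\times J)} .
\]
So the middle term contributes at most $C\cL+Ck^{-1}\|R_3\|^2$. This proves \eqref{ML}.

\emph{Step 3: conclusion.} We fix $M$ so large that \eqref{LM} and \eqref{ML} imply $\cL+\mathcal M\le CE^2$. On $J_0=[0,1/k]$ we have $\mu\ge k/4M$. Since also $k\|Bu\|\le CE$, we get
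\[
k\iint_{\R\times J_0}q^2+k^2\iint_{\R\times J_0}\chi^2\le CE^2 .
\]
Using $q_x=\chi_t-R_3$ and the time frequency of $\chi$ once more,
\begin{align*}
\int_\R q(t,0)^2\,dt&\le C\iint_{\R\times J_0}\big(kq^2+k^{-1}q_x^2\big)\\
&\le C\iint_{\R\times J_0}\big(kq^2+k^2\chi^2\big)+Ck^{-1}\|R_3\|^2\le CE^2 .
\end{align*}
Finally $q(t,0)=c(t,0)\,\Delta_\tau(\eta_1a)$, and $c$ is bounded below.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
Split $\eta_1a=a^{\rm lo}+a^{\rm hi}$ at a dyadic frequency $\tau_1\ge\tau_0$. By Lemma \ref{dyadic}, \eqref{esum} and $\theta<\frac12$,
\[
\|a^{\rm hi}\|_{H^{1+\theta}(\R)}\le CT_1^{1/2}+C_{T_1}\tau_1^{\theta-1/2}.
\]
Since $a$ is bounded, $\|a^{\rm lo}\|_{W^{2,\infty}}\le C\tau_1^2$. For $T\le\min(T_1,1)$, Lemma \ref{scale} now gives
\[
\|\mathbf 1_{(0,T)}\dot a\|_{H^\theta(\R)}\le CT_1^{1/2}+C_{T_1}\tau_1^{\theta-1/2}+C\tau_1^2\,T^{1/2-\theta}.
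\]
We choose $T_1$ small, then $\tau_1$ large, and then $T$ small.
\end{proof}

\section{Local well-posedness}

\subsection{Settings and stability}
By Lemma \ref{rec}, $Z_0=\cF(U_0)$ belongs to $\cB$. By the same lemma, as long as $U$ stays in $\cO$, the class of Theorem \ref{main} is the class of solutions of \eqref{ham} which are $C^1$ in $\cB$. For such solutions $d\cE(U)\in C\cD$.

All constants below depend only on $s$, $g$, $F_i$, $\cO$ and a bound for $\|Z_0\|_\cB$. The arguments are unchanged if the initial value is any point of the concentric ball of half the radius which obeys this bound. The following lemma is a relative energy estimate.

\begin{lemma}\label{stab}
Let $U^1,U^2:[0,T]\to\cO$, $T\le1$, be $C^1$ solutions of \eqref{ham} with $\|U_t^j\|_\cB\le L$. If they satisfy \eqref{friction} with $\gamma^1$ and $\gamma^2$, then
\[
\|U^1-U^2\|_{C\cH}\le C_L\big(\|U^1(0)-U^2(0)\|_\cH+\|\gamma^1-\gamma^2\|_{L^2(0,T)}\big).
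\]
If instead both satisfy $v_i=F_i(\om_i)$, the same holds without the last term.
\end{lemma}
\begin{proof}
Put $Z=U^1-U^2$ and $\widehat\bA=\int_0^1\bA(U^2+rZ)\,dr$. Then
\[
Y:=d\cE(U^1)-d\cE(U^2)=\widehat\bA Z,\qquad Z_t=\cJ Y+\cR Z .
\]
By Lemma \ref{hess}, $\widehat\bA$ is symmetric and coercive on $\cH$, with bounded time derivative. Hence
\[
\frac d{dt}\langle\widehat\bA Z,Z\rangle\le2\langle Y,\cJ Y\rangle+C_L\|Z\|_\cH^2 .
\]
By \eqref{green}, $\langle Y,\cJ Y\rangle=\sum_i(\cos\om_i^1-\cos\om_i^2)(v_i^1-v_i^2)$. This is at most $\frac14|\gamma^1-\gamma^2|^2$ in the first case. It is nonpositive in the second, because $F_i$ is nondecreasing. Gronwall's inequality concludes the proof.
\end{proof}

\subsection{The iteration for the friction law}

\begin{proposition}\label{fric}
There are $T_0,L>0$ with the following property. Let $b\in\Ht^\theta(0,\infty)^2$ satisfy $\|b\|_{H^\theta}\le1$, and put
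\[
\gamma(t)=\fb\,d\cE(U_0)+\int_0^tb .
\]
Then \eqref{ham} and \eqref{friction} have a unique solution $U^b:[0,T_0]\to\cO$, of class $C^1$ in $\cB$, with $U^b(0)=U_0$. It satisfies $\|U^b_t\|_\cB\le L$.
\end{proposition}
\begin{proof}
Consider the closed, bounded and convex set
\[
\Sigma=\Big\{Z'\in C([0,T_0];\cH):\ Z'(0)=Z_0,\ \sup_t\|Z'(t)\|_\cB\le L\Big\}.
\]
By interpolation, $\Sigma\subset C\cB^\flat$, and convergence in $\Sigma$ implies convergence in $C\cB^\flat$. For $Z'\in\Sigma$ define, as suggested by \eqref{Yeq},
\[
U'=U_0+\int_0^tZ',\qquad\bA=\bA(U'),\qquad f=d\bA(U')[Z']Z'+\bA(U')\cR Z' .
\]
If $T_0$ is small in terms of $L$, then $U'$ stays in $\cO$. By Lemma \ref{hess}, $\bA$ is then $C^1$ in time and satisfies \eqref{Aass} with $C_0$ independent of $L$. Moreover $\|f\|_{L^\infty\cY}\le C(L^2+L)$.

Let $Y$ solve \eqref{lin} with $Y_0=\bA(U_0)Z_0$, and put $Z=\bA^{-1}Y$. By \eqref{estY} and Lemma \ref{hess}(3), $Z\in C\cB$ and
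\[
\|Z\|_{C\cB}\le C\big(\|Z_0\|_\cB+1+T_0(L^2+L)\big).
\]
We choose $L$ large and then $T_0$ small, so that $Z\in\Sigma$.

The map $Z'\mapsto Z$ is continuous by Lemma \ref{hess}(2) and Proposition \ref{linear}(1), (2). By \eqref{weak}, its values are uniformly Lipschitz in time in $\cZ$. Since $\cB\subset\cH\subset\cZ$ and the first embedding is compact, its range is relatively compact in $C\cH$. Schauder's theorem gives a fixed point $Z=Z'$.

For this fixed point write $U=U'$. Then $Y=\pa_td\cE(U)$, so $\widetilde Y=d\cE(U)-d\cE(U_0)$. Also $\bA^{-1}f+(\bA^{-1})_tY=\cR Z$. Therefore \eqref{weak} becomes
\[
U_t-Z_0=\cF(U)-\cF(U_0),\qquad\fb\,d\cE(U)=\gamma .
\]
Since $Z_0=\cF(U_0)$, these are \eqref{ham} and \eqref{friction}. Uniqueness follows from Lemma \ref{stab}.
\end{proof}

To use Proposition \ref{trace} we must extend $U^b$ to negative times. Equation \eqref{ham} is invariant under $(h,\psi)(t)\mapsto(h,-\psi)(-t)$. We apply Proposition \ref{fric} to the data $(h_0,-\psi_0)$, in the reflected ball and with $b=0$, and then we reverse time. This gives a solution of \eqref{ham} on $[-T_0,0]$ with values in $\cO$. At $t=0$ both one-sided derivatives equal $Z_0$. So $U^b$ extends to a solution on $[-T_0,T_0]$ which is $C^1$ in $\cB$ and obeys the same bound. The contact law for negative times plays no role.

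\subsection{The fixed point for the static angle}
Write the contact angle as a function of the slope, $\widehat\om_i(a)=\arccos(\varsigma_iS(a))$, and put
\[
\Psi_i(a)=\cos\widehat\om_i(a)+F_i(\widehat\om_i(a)).
\]
By \eqref{hyp}, $\Psi_i$ is locally Lipschitz and $\Psi_i'\in BV_{\rm loc}(\R)$. The law $v_i=F_i(\om_i)$ is \eqref{friction} with $\gamma_i=\Psi_i(a_i)$.

For $0<T\le\min(T_0,1)$ let
\[
\mathcal G=\big\{b\in\Ht^\theta(0,T)^2:\ \|b\|_{H^\theta(\R)}\le1\big\}.
\]
This is a compact convex subset of $L^2(\R)^2$. For $b\in\mathcal G$, let $a_i^b$ be the end slopes of $U^b$, and define
\[
(\mathcal Tb)_i=\mathbf 1_{(0,T)}\,\pa_t\Psi_i(a_i^b).
\]
We apply Lemma \ref{comp} to the restriction of $a_i^b$ to $[0,T]$, extended by constants. Together with Proposition \ref{trace}, this gives
\[
\|\mathcal Tb\|_{H^\theta(\R)}\le C\varpi(T)\qquad\hbox{for all }b\in\mathcal G .
\]
We fix $T$ so small that $C\varpi(T)\le1$. Then $\mathcal T$ maps $\mathcal G$ into itself.

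To see that $\mathcal T$ is continuous, let $b^j\to b$ in $L^2$. By Lemma \ref{stab}, the solutions converge in $C\cH$. The surfaces are bounded in $H^{3+\eps}$, so the end slopes converge uniformly. Hence $\mathcal Tb^j\to\mathcal Tb$ as distributions, and then in $L^2$ because $\mathcal G$ is compact.

Schauder's theorem gives $b=\mathcal Tb$. For this $b$, the functions $\gamma_i$ and $\Psi_i(a_i^b)$ have the same derivative on $(0,T)$. They agree at $t=0$ by the compatibility condition in \eqref{data}. Thus $U=U^b$ satisfies $v_i=F_i(\om_i)$ on $[0,T]$.

\subsection{Return to the Euler equations}

\begin{proof}[Proof of Theorem \ref{main}]
The function $U$ just constructed solves \eqref{ZCS} and the contact law. By Lemma \ref{rec}, $h$ has the stated regularity and $h_t(0)=h_1$. Proposition \ref{trace} and Lemma \ref{comp} give $\om_i,v_i\in H^{1+\theta}(0,T)$, and $1+\theta=(2s-1)/3$.

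Normalize $\psi$ so that \eqref{ZCS} holds exactly, and let $\phi$ be its harmonic extension in $\Omega_t$. By Lemma \ref{rec} and Corollary \ref{DN}, $\na\phi$ and $\phi_t$ belong to $H^{s-1}(\Omega_t)$. Put
\[
v=\na\phi,\qquad P=-\phi_t-\tfrac12|\na\phi|^2-gy .
\]
Then the Euler equations and the condition on $\Gamma_b$ hold. The first equation of \eqref{ZCS} is the kinematic condition. Since $\psi_t=\phi_t+Bh_t$ on $\Gamma_t$, the second one says that $P=\kappa$ there. So $(h,v,P)$ solves (WW).

Consider another solution in the same class with the same data. The set of $t$ such that the two solutions agree on $[0,t]$ is closed. It is also open, by Lemma \ref{stab} applied in a ball around their common value. This proves uniqueness.

Data close to $(h_0,h_1)$ and with the same volume give initial values close to $U_0$ in $\cB$, with $\cF$ bounded in $\cB$. So $T$ and $L$ are uniform for such data, and Lemma \ref{stab} gives the Lipschitz dependence in $\cH$. By Lemma \ref{hess}(2), $h_t=G(h)\psi$ then depends in a Lipschitz way in $H^{-1/2}$. Interpolation with the uniform bounds in $H^{s+1/2}\times H^{s-1}$ gives the continuity for $s'<s$.
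\end{proof}

\end{document}
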